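\documentclass[a4paper,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\ee}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Oh}{\mathcal{O}}
\newcommand{\I}{\mathrm{I}}
\newcommand{\II}{\mathrm{II}}
\newcommand{\dist}{\mathrm{dist}}
\newcommand{\TV}{\mathrm{TotVar}}
\newtheorem{teo}{Theorem}[section]
\newtheorem{pro}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\newtheorem{hyp}{Hypothesis}
\theoremstyle{definition}
\newtheorem{ex}{Example}[section]
\newtheorem{say}{Definition}[section]
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\begin{document}
\title{The self-similar approximation of the Riemann problem\\ with a real viscosity matrix}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We consider the self-similar viscous approximation of the Riemann problem,
\[
E(u)u_t+A(u)u_x=\ee t\,\big(B(u)u_x\big)_x,\qquad u(0,x)=u_\pm\ \text{ for }\pm x>0,
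\]
for a strictly hyperbolic system and data close to a constant state. For general systems and data, estimates uniform in $\ee$ were known only when $B$ is close to the identity.

We prove existence and a uniform bound on the total variation for viscosity matrices of Kawashima--Shizuta type, invertible or not. No condition of genuine nonlinearity or of block linear degeneracy is imposed. The Navier--Stokes--Fourier equations in Eulerian coordinates are included.

In the conservative case we also prove that the solution is unique among small regular ones and depends on the data in a Lipschitz way in $L^1$, uniformly in $\ee$. It converges to the Liu admissible solution of the Riemann problem at the optimal rate $\sqrt\ee$.
\end{abstract}

\section{Introduction}
This paper deals with the approximation
\begin{equation}\label{e:pde}
\left\{
\begin{array}{l}
E(u)u_t+A(u)u_x=\ee t\,\big(B(u)u_x\big)_x,\qquad u\in\R^N,\\
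u(0,x)=u_-\ \text{ if }x<0,\qquad u(0,x)=u_+\ \text{ if }x>0,
\end{array}\right.
\end{equation}
which goes back to Kalashnikov \cite{Kal}, Tupciev \cite{Tup} and Dafermos \cite{Daf}. Because of the factor $t$, one can look for solutions depending only on $\xi=x/t$. They satisfy
\begin{equation}\label{e:ode}
\big(A(u)-\xi E(u)\big)u_\xi=\ee\big(B(u)u_\xi\big)_\xi,\qquad u(\pm\infty)=u_\pm .
\end{equation}
We call the system \emph{conservative} if $E=Dg$ and $A=Df$. Its hyperbolic limit is then
\begin{equation}\label{e:cl}
g(u)_t+f(u)_x=0 .
\end{equation}

The basic problem is to solve \eqref{e:ode} with a bound on the total variation independent of $\ee$, and to identify the limit. For general strictly hyperbolic conservation laws and small data this was done by Tzavaras \cite{Tza} when $E=B=I$. The non conservative case is in \cite{LeFTza}. Joseph and LeFloch \cite{JosLeF} covered the case $|B-I|\ll1$, and this is, to our knowledge, the most general result available. The viscosity matrices of continuum mechanics are singular, and they have been treated only for particular systems (see Section \ref{ss:ref}).

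We solve the problem for the symmetric hyperbolic--parabolic systems described in Section \ref{s:hyp}, when $u_\pm$ are close to a given state and $\ee$ is small. The two smallness conditions are independent of each other. The results are the following three.

First, \eqref{e:ode} has a solution $u^\ee$ with
\[
\TV\{u^\ee\}\le C|u_+-u_-|
\]
(Theorem \ref{t:ex}). Conservation form is not needed here.

Second, in the conservative case $u^\ee$ is the only small solution, in the sense of Definition \ref{d:small}. It is a Lipschitz function of $u_\pm$ with values in $L^1_{loc}$, uniformly in $\ee$ (Theorem \ref{t:st}).

Third, again in the conservative case,
\[
\|u^\ee-u^0\|_{L^1(\R)}\le C|u_+-u_-|\sqrt\ee ,
\]
where $u^0(x/t)$ solves the Riemann problem for \eqref{e:cl} and its shocks satisfy Liu's condition (Theorem \ref{t:lim}). We do not know earlier proofs of the last two statements for general systems, even when $B=I$.

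Section \ref{s:hyp} contains the hypotheses, some examples and the notation. The solution is constructed in Section \ref{s:ex}. Its stability and its limit are studied in Section \ref{s:lim}. Section \ref{s:lemma} proves a lemma on which both sections rest.

\subsection{Overview of the paper}

\subsubsection{Section \ref{s:ex}: the construction of the solution}
Our starting point is the work of Bianchini and Spinolo \cite{BiaSpi} on characteristic boundary layers, from which we take two ideas.

The first is to separate from the derivative of a profile a single scalar \emph{center component}, and to treat all the exponentially decaying modes together. The center component solves an equation of the form $v'=\phi v$, so it has a sign. For travelling waves this goes back to \cite{BiaBre,Bia}.

The second is to count solutions by adding to $B$ a small artificial viscosity $\sigma$. The limit $\sigma\to0$ can be controlled because symmetry and the Kawashima--Shizuta condition exclude nonzero imaginary roots of $\det(A-\xi E-\mu B)$.

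In \eqref{e:ode} the speed $\xi$ is a slow variable. Near the $i$-th characteristic speed, $u_\xi$ is almost parallel to the $i$-th eigenvector and does not change orientation. Elsewhere it is exponentially small. There is then no cancellation in the identity $\int u_\xi\,d\xi=u_+-u_-$, and the total variation is bounded.

The tools of \cite{BiaSpi} cannot be applied directly, however. There the profile equation is written as an explicit ODE, under a condition of block linear degeneracy, and invariant manifolds are used. Here $\xi$ runs over the whole line, so the hyperbolic block $A_{11}-\xi E_{11}$ always becomes singular somewhere. For a heat conducting gas this happens in the middle of the contact wave. We therefore replace the invariant manifolds by an a priori estimate, Lemma \ref{l:main}, in which that block is never inverted.

\subsubsection{Section \ref{s:lim}: stability and the hyperbolic limit}
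The difference of two solutions satisfies a linear conservative system. Away from the $j$-th characteristic speed, its $j$-th component is controlled by a first order equation. Near that speed we test the system with a center solution of the \emph{adjoint} operator. This gives a scalar convection--diffusion equation, which is contractive in $L^1$.

A change of $\ee$ produces in this scalar equation a flux proportional to its invariant density. A weighted $L^2$ estimate then bounds the rate of change of $u^\ee$ by $C/\sqrt\ee$. Liu's condition follows from Lemma \ref{l:main}, after rescaling around a shock.

\subsection{Further references}\label{ss:ref}
Large data for special classes of systems are considered in \cite{Daf,DafDiP}. Self-similar limits with physical viscosity are studied for elasticity in \cite{Tza:el} and for isentropic gas dynamics in \cite{Kim}. A relativistic model is the subject of \cite{LeFPas}. Geometric singular perturbation theory gives solutions of \eqref{e:ode} near a fixed, nondegenerate Riemann solution when $B$ is invertible \cite{Sch,SchSzm}. Boundary layers for \eqref{e:pde} are described in \cite{ChrSpi}.

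The energy estimate in Section \ref{s:lemma} is of the type introduced by Kawashima \cite{Kaw}. Such estimates were used in place of center manifolds, for relaxation shock profiles, in \cite{MetZum}. The idea of freezing the coefficients and representing each wave by a density of one sign is already present in \cite{Tza}.

We do not consider the Cauchy problem with time independent viscosity and general $BV$ data, for which see \cite{BiaBre} and \cite[Open Problem 2]{Bre}.

\section{Hypotheses}\label{s:hyp}

\subsection{The hypotheses on the system}
The matrices $E$, $A$, $B$ are smooth near a state $u_*$, and $E_*$, $A_*$, $B_*$ are their values at $u_*$. We fix $1\le m\le N$ and split vectors as $p=(p_\I,p_\II)\in\R^{N-m}\times\R^m$. The corresponding blocks of a matrix $P$ are $P_{11},\dots,P_{22}$. The case $m=N$ is that of an invertible viscosity.

\begin{hyp}\label{h:sym}
The following conditions hold.
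\begin{enumerate}
\item $B(u)=\mathrm{diag}(0,b(u))$, and $b_*=b(u_*)$ satisfies $\langle b_*a,a\rangle>0$ for $a\in\R^m\setminus\{0\}$.
\item $E_*$ and $A_*$ are symmetric and $E_*$ is positive definite.
\item The blocks $E_{11}(u)$ and $A_{11}(u)$ are symmetric for every $u$.
\end{enumerate}
\end{hyp}

\begin{hyp}[Kawashima--Shizuta condition]\label{h:ks}
For every $\xi\in\R$, $\ker(A_*-\xi E_*)\cap\ker B_*=\{0\}$.
\end{hyp}

\begin{hyp}[Strict hyperbolicity]\label{h:hyp}
The eigenvalues $\lambda_1<\dots<\lambda_N$ of $E_*^{-1}A_*$ are distinct.
\end{hyp}

These hypotheses are assumed throughout. We choose eigenvectors $r_i$ with $\langle r_i,E_*r_j\rangle=\delta_{ij}$ and put
\begin{equation}\label{e:ell}
\beta_i=\langle r_i,B_*r_i\rangle,\qquad \ell_ip=\beta_i^{-1}\langle r_i,B_*p\rangle .
\end{equation}
Hypothesis \ref{h:ks} gives $\beta_i>0$. Note that $\ell_ir_i=1$.

\subsection{Examples}
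\begin{ex}
Let $E=I$ and let $A$ be strictly hyperbolic, with left eigenvectors $l_i$ at $u_*$. Multiply the system by the constant matrix $Q=\sum_il_i^Tl_i$. The hypotheses hold with $m=N$ whenever $QB_*$ is positive definite. In particular they hold if $B_*$ is close to $I$, which is the setting of \cite{Tza,LeFTza,JosLeF}.
\end{ex}

\begin{ex}
Consider a system of viscous conservation laws with a strictly convex entropy, satisfying Condition N of \cite{KawShi}. In the entropy variables $E$, $A$ and $B$ are symmetric, $E$ is positive definite, and $B\ge0$ has constant kernel. Hypothesis \ref{h:sym} holds after a rotation of the coordinates.

For a gas with density $\varrho$, velocity $\mathrm v$, temperature $T$ and chemical potential $\mu$, the entropy variables are $u=T^{-1}(\mu-\mathrm v^2/2,\,\mathrm v,\,-1)$. If $\nu>0$ is the viscosity and $\kappa>0$ the heat conductivity, in Eulerian coordinates one has $m=2$ and
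\[
b=T\begin{pmatrix}\nu&\nu \mathrm v\\ \nu \mathrm v&\nu \mathrm v^2+\kappa T\end{pmatrix}.
\]
Assume thermodynamic stability. The characteristic speeds are then distinct. A nonzero vector in $\ker B_*$ leaves $\mathrm v$ and $T$ fixed and changes the pressure, so by the momentum equation it is not an eigenvector. Thus all the hypotheses hold. Since $A_{11}/E_{11}=\mathrm v$, the block linear degeneracy of \cite{BiaSpi} fails.
\end{ex}

\subsection{Notation}
Fix a smooth function $n(\xi)\ge1$, equal to $1$ on $[\lambda_1-1,\lambda_N+1]$ and to $|\xi|$ for large $|\xi|$. We use the fast variable
\[
y=\frac1\ee\int_0^\xi n,\qquad d\xi=\frac\ee n\,dy .
\]
A prime always denotes $d/dy$. In terms of $p=\ee u_\xi=nu'$, problem \eqref{e:ode} reads
\begin{equation}\label{e:fast}
\frac{A(u)-\xi E(u)}n\,p-\big(B(u)p\big)'=0,\qquad u(-\infty)=u_-,\qquad \int_\R\frac pn\,dy=u_+-u_- .
\end{equation}
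The purpose of $n$ is to make the matrix
\[
P_*(y)=(A_*-\xi E_*)/n
\]
bounded. It tends to $\mp E_*$ as $y\to\pm\infty$. All the $y$-derivatives of $P_*$ and $n$ are $\Oh(\ee)$. In particular $n(z)/n(y)$ is bounded for $|z-y|\le1/\ee$. We also have $\ee|y|\ge\xi^2/2-\Oh(1)$.

We use the local norms
\[
|p|_k(y)=\|p\|_{H^k(y-1,y+1)},\qquad \|p\|_k=\sup_y|p|_k(y).
\]
They satisfy $|p|_k(y)\le C\int_{y-2}^{y+2}|p|_k$. An operator
\[
Lp=P(y)p-\big(B(y)p\big)'
\]
is called \emph{admissible} if $P_{11}(y)$ is symmetric and $B(y)=\mathrm{diag}(\sigma I,b(y))$, with a constant $\sigma\ge0$. If $P_0$ is a matrix, possibly depending on $y$, we write
\[
\dist_k(L,P_0)=\|P-P_0\|_{k+1}+\|b-b_*\|_{k+1}+\sigma .
\]

Finally, for a small $\rho>0$ we define the disjoint intervals
\[
I_i=\{y:\ |\xi-\lambda_i|\le\rho\},\qquad\text{and we put}\quad I_0=\R\setminus(I_1\cup\dots\cup I_N).
\]
Constants denoted by $C$, or implicit in $\Oh(\cdot)$, depend only on the system. Those denoted by $C_\rho$, $c_\rho$ may also depend on $\rho$. We always choose $\rho$ first. Then $\ee$ and the size of the data are taken small depending on $\rho$, and in particular smaller than $\rho$.

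\section{The construction of the self-similar solution}\label{s:ex}
In Section \ref{ss:prel} we isolate the center component of a solution of a linear system. In Section \ref{ss:tv} we use its sign to bound the total variation. The nonlinear problem is solved in Section \ref{ss:fix}.

\subsection{Preliminary results}\label{ss:prel}
Let $P_0$ be a constant symmetric matrix such that
\begin{equation}\label{e:P0}
\ker P_0\cap\ker B_*=\{0\},\qquad\dim\ker P_0\le1 .
\end{equation}
If $\ker P_0$ is spanned by $r\neq0$, put $\ell p=\langle r,B_*p\rangle/\langle r,B_*r\rangle$. If $P_0$ is invertible, put $r=0$ and $\ell=0$.

\begin{lem}\label{l:main}
There are $\gamma,d_0,C>0$, depending on $P_0$ and $b_*$, with the following property. Let $2\le k\le7$ and let $L$ be admissible with $d=\dist_k(L,P_0)\le d_0$. Let $p\in H^{k+2}_{loc}$ be such that $e^{-\gamma|z|/2}|p|_{k+2}(z)$ is bounded. Then for every $y$, with $v=\ell p(y)$,
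\begin{equation}\label{e:main}
|p-vr|_k(y)\le Cd|v|+C\int_\R e^{-\gamma|z-y|}\Big(|(Lp)_\I|_{k+1}+|(Lp)_\II|_k\Big)(z)\,dz .
\end{equation}
\end{lem}

On the left of \eqref{e:main}, $vr$ is a constant vector. The estimate is uniform down to $\sigma=0$. The proof is in Section \ref{s:lemma}. It uses only the positivity of $b_*$, so the lemma also holds with $b_*^T$ in place of $b_*$.

We now pass to slowly varying coefficients.

\begin{lem}\label{l:loc}
There is $\gamma>0$ such that the following holds for every small $\rho$. Let $2\le k\le7$, let $L$ be admissible, and let $\ee$ and $\dist_k(L,P_*)$ be small enough, depending on $\rho$. Let $p\in H^{k+2}_{loc}$. If $y\in I_i$, $i\ge1$, and $v=\ell_ip(y)$, then
\begin{equation}\label{e:in}
|p-vr_i|_k(y)\le C\rho|v|+C\int_{|z-y|\le1/\ee}\Big(e^{-\gamma|z-y|}|Lp|_{k+1}+e^{-\gamma\rho/\ee}|p|_k\Big)dz .
\end{equation}
If $y\in I_0$, then
\begin{equation}\label{e:out}
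|p|_k(y)\le C_\rho\int_{|z-y|\le1/\ee}\Big(e^{-c_\rho|z-y|}|Lp|_{k+1}+e^{-c_\rho/\ee}|p|_k\Big)dz .
\end{equation}
\end{lem}

\begin{proof}
Let $y\in I_i$ and $P_0=A_*-\lambda_iE_*$. Multiply $P-P_0$ and $b-b_*$ by a cutoff which equals $1$ for $|z-y|\le\rho/\ee+4$ and vanishes for $|z-y|\ge\rho/\ee+5$. The resulting operator is admissible and has distance $\Oh(\rho)$ from $P_0$.

We apply Lemma \ref{l:main} to this operator and to $\chi p$, where $\chi=1$ for $|z-y|\le\rho/\ee+2$ and $\chi=0$ for $|z-y|\ge\rho/\ee+3$. The source is $\chi Lp-\chi'Bp$. Since $\sigma p_\I'=(Pp-Lp)_\I$,
\[
|(\chi'Bp)_\I|_{k+1}+|(\chi'Bp)_\II|_k\le C\big(|p|_k+|Lp|_k\big),
\]
and the left side vanishes for $|z-y|\le\rho/\ee$. This gives \eqref{e:in}.

The closure of $\{P_*(y):y\in I_0\}$ is a compact set of invertible symmetric matrices, independent of $\ee$. Cover it by finitely many balls, with centers $P_0$ in the set and radii a small fraction of $d_0(P_0)$. There is $\rho'\in(0,1/2)$ such that, for every $y\in I_0$, the previous construction with $\rho'$ in place of $\rho$ gives an operator within $d_0(P_0)$ of one of the centers. Now $r=0$, and we obtain \eqref{e:out}.
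\end{proof}

\subsection{The estimate of the total variation}\label{ss:tv}

\begin{pro}\label{p:tv}
Let $\rho$ be small and $2\le k\le7$. Let $L$ be admissible, with $\ee$ and $\dist_k(L,P_*)$ small enough depending on $\rho$. Assume that $p\in H^{k+2}_{loc}$, that $Lp=0$ and that $|p|_k$ grows at most polynomially. Then
\begin{equation}\label{e:tv}
\int_\R e^{\ee|y|}|p|_k\,dy\le C\Big|\int_\R\frac pn\,dy\Big|<\infty .
\end{equation}
Moreover, for each $i\ge1$, either $\ell_ip$ has no zero in $I_i$, or
\begin{equation}\label{e:alt}
\int_{I_i}|p|_k\,dy\le\ee\Big|\int_\R\frac pn\,dy\Big| .
\end{equation}
\end{pro}

\begin{proof}
Put $M=\sum_{i\ge1}\int_{I_i}|p|_k\,dy$. In this proof $\eta$ denotes any quantity bounded by $C_\rho e^{-c_\rho/\ee}$.

For large $T$ let $\Omega(y)=\exp\big(\ee\min\{|y|,2T-|y|\}\big)$. Then $\Omega|p|_k$ is integrable, and $\Omega(y)\le e\,\Omega(z)$ if $|z-y|\le1/\ee$. From \eqref{e:out} we get $\int_{I_0}\Omega|p|_k\le\eta\int_\R\Omega|p|_k$. Since $\Omega$ is bounded on $I_1\cup\dots\cup I_N$, uniformly in $\ee$ and $T$, letting $T\to\infty$ gives
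\begin{equation}\label{e:tail}
\int_{I_0}e^{\ee|y|}|p|_k\,dy\le\eta M .
\end{equation}

On $I_i$ let $v=\ell_ip$. By \eqref{e:in} and \eqref{e:tail},
\begin{equation}\label{e:center}
|v'(y)|+|p-v(y)r_i|_k(y)\le C\rho|v(y)|+Ce^{-\gamma\rho/\ee}M .
\end{equation}
The length of $I_i$ is $2\rho/\ee$. If $v$ vanishes somewhere in $I_i$, Gronwall's lemma gives
\[
|v|\le C\ee^{-1}e^{(2C\rho^2-\gamma\rho)/\ee}M\le\eta M\qquad\text{on }I_i,
\]
provided $\rho$ is small. In this case $\int_{I_i}|p|_k\le\eta M$. Otherwise $v$ has a sign.

In both cases $\int_{I_i}|v|\le|\tau_i|+\eta M$, where $\tau_i=\int_{I_i}v\,dy$. Hence \eqref{e:tail} and \eqref{e:center} imply
\[
M\le C\sum_i|\tau_i|,\qquad\Big|\int_\R\frac pn\,dy-\sum_i\tau_ir_i\Big|\le(C\rho+\eta)M .
\]
The vectors $r_i$ are independent, so $M\le C|\int p/n\,dy|$ for small $\rho$. Both statements follow.
\end{proof}

\subsection{The nonlinear problem}\label{ss:fix}
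We fix $\rho$ as in Proposition \ref{p:tv} and solve \eqref{e:fast} in three steps.

\begin{enumerate}
\item \emph{The perturbed linear problem.}
For a small $\delta_1>0$ let $\mathcal U=\{u:\ \|u-u_*\|_8\le\delta_1\}$. This set is convex, and it is compact for locally uniform convergence. Given $0<\sigma\le\delta_1$ and $u\in\mathcal U$, put
\[
\hat u=u_*+\chi(\sigma y)\,\big(j_\sigma*(u-u_*)\big).
\]
Here $j_\sigma$ is a mollifier and $\chi$ is a compactly supported cutoff equal to $1$ near $0$. Consider the operator $L$ with
\[
P=\frac{A(\hat u)-\xi E(\hat u)}n,\qquad B=\mathrm{diag}\big(\sigma I,b(\hat u)\big).
\]
It is admissible, and $\dist_7(L,P_*)\le C\delta_1$. We fix $\delta_1$ so that Proposition \ref{p:tv} applies with $k=7$.

Since $B$ is invertible, the solutions of $Lp=0$ are smooth and form a space of dimension $N$. For large $|y|$ the matrix $B$ is constant and
\[
\langle E_*p,p\rangle'=2\langle E_*p,B^{-1}P_*p\rangle .
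\]
Now $P_*\to\mp E_*$ and $B^{-1}$ is positive definite, so every solution decays exponentially at both ends. By \eqref{e:tv}, the map $p\mapsto\int p/n\,dy$ is injective on the space of solutions. Hence exactly one solution satisfies $\int p/n\,dy=u_+-u_-$, and
\begin{equation}\label{e:p7}
\int_\R e^{\ee|y|}|p|_7\,dy\le C|u_+-u_-| .
\end{equation}

\item \emph{The fixed point.}
Define $\mathcal Tu(y)=u_-+\int_{-\infty}^yp/n$. By \eqref{e:p7},
\[
\|\mathcal Tu-u_*\|_8\le C\big(|u_--u_*|+|u_+-u_-|\big).
\]
Thus $\mathcal T$ maps $\mathcal U$ into itself when $u_\pm$ are close to $u_*$, independently of $\ee$ and $\sigma$. The coefficients of $L$ depend continuously on $u$, and only on a fixed bounded interval, so $\mathcal T$ is continuous. By the Schauder--Tychonoff theorem it has a fixed point $u^\sigma$.

\item \emph{Conclusion.}
Along a sequence $\sigma\to0$, the functions $u^\sigma$ and $\hat u^\sigma$ converge in $C^2_{loc}$ to the same limit $u$. Estimate \eqref{e:p7} passes to the limit, and it guarantees that $u(\pm\infty)=u_\pm$. Hence $u$ solves \eqref{e:ode}. It also gives $|p|_7(y)\le C|u_+-u_-|e^{-\xi^2/2}$, and $\ee^j\partial_\xi^ju=(n\partial_y)^{j-1}p$.
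\end{enumerate}

We have proved the following result.

\begin{teo}\label{t:ex}
Let Hypotheses \ref{h:sym}, \ref{h:ks} and \ref{h:hyp} hold. There are $\delta,\ee_0,C>0$ such that, if $|u_\pm-u_*|\le\delta$ and $0<\ee\le\ee_0$, then \eqref{e:ode} has a solution $u^\ee\in C^7(\R)$ satisfying
\begin{gather*}
\TV\{u^\ee\}\le C|u_+-u_-|,\\
|\ee^j\partial_\xi^ju^\ee(\xi)|\le C|u_+-u_-|\,e^{-\xi^2/4},\qquad j=1,\dots,7 .
\end{gather*}
\end{teo}

\section{Stability and the characterization of the hyperbolic limit}\label{s:lim}
In this section the system is conservative, so that \eqref{e:ode} can be written as
\begin{equation}\label{e:cons}
\big(f(u)-\xi g(u)-\ee B(u)u_\xi\big)_\xi=-g(u).
\end{equation}
Sections \ref{ss:adj} and \ref{ss:lin} deal with the linear equation for the difference of two solutions. The results are applied to a change of the data in Section \ref{ss:data}, and to a change of $\ee$ in Section \ref{ss:lim}.

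\begin{say}\label{d:small}
A solution $u\in C^7$ of \eqref{e:ode} is \emph{small} if
\[
|u-u_*|+\sum_{j=1}^7|\ee^j\partial_\xi^ju|\le\delta_0\qquad\text{on }\R .
\]
\end{say}

The constant $\delta_0$ is chosen after $\rho$ and does not depend on $\ee$. We reduce $\delta$ so that the solutions of Theorem \ref{t:ex} are small.

\subsection{Preliminary results}\label{ss:adj}

\subsubsection{The center solution}
\begin{lem}\label{l:center}
Let $P_0$ satisfy \eqref{e:P0}, with kernel spanned by $r\ne0$. Let $L$ be admissible, with $\sigma=0$ and $(P,B)=(P_0,B_*)$ outside a bounded interval. If $\dist_5(L,P_0)\le d$ and $d>0$ is small, then $Lp=0$ has a solution $p=v\omega\in H^5_{loc}$, with $v>0$ scalar, such that
\[
|\omega-r|+|v'/v|\le Cd,\qquad\int_\R|\omega'|\,dy\le C\int_\R\big(|P'|_3+|B'|_4\big)dy .
\]
\end{lem}

\begin{proof}
First mollify the coefficients and take $0<\sigma\le d$. Outside a bounded interval, $Lp=0$ is then an ODE with a constant matrix having $0$ as an eigenvalue. Consider the space of solutions with polynomial growth at $+\infty$, and the analogous space at $-\infty$. The sum of their dimensions is at least $N+1$, so they have a common element $p\ne0$.

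With $v=\ell p$, Lemma \ref{l:main} gives
\begin{equation}\label{e:harn}
|p-v(y)r|_5(y)\le Cd|v(y)|\qquad\text{for every }y .
\end{equation}
Hence $v$ never vanishes and $|v'|\le Cd|v|$. Normalize $v(0)=1$, and let $\sigma$ and the mollification parameter tend to $0$. A subsequence converges to a solution of the original equation which satisfies $v>0$ and \eqref{e:harn}. In particular,
\[
|p|_5(z)\le Cv(y)e^{Cd|z-y|}.
\]

Put $\omega=p/v$. For fixed $y$, the function $q=p'-\big(v'(y)/v(y)\big)p$ satisfies
\[
\ell q(y)=0,\qquad q(y)=v(y)\omega'(y),\qquad Lq=-P'p+(B'p)' .
\]
If $Cd\le\gamma/2$, Lemma \ref{l:main} with $k=2$ yields
\[
|\omega'(y)|\le C\int_\R e^{-\gamma|z-y|/2}\big(|P'|_3+|B'|_4\big)(z)\,dz .
\]
It remains to integrate in $y$.
\end{proof}

\subsubsection{The equation for the difference of two solutions}
Let $u$ and $\tilde u$ be small solutions, with parameters $\ee$ and $\tilde\ee\in[\ee/2,2\ee]$ and with end states $u_\pm$ and $\tilde u_\pm$. We use the variable $y$ associated with $\ee$. Proposition \ref{p:tv} with $k=4$ gives
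\begin{equation}\label{e:apr}
\int_\R e^{\ee|y|}|nu'|_4\,dy\le C|u_+-u_-|,\qquad\int_\R e^{\ee|y|}|n\tilde u'|_4\,dy\le C|\tilde u_+-\tilde u_-| .
\end{equation}
Let $\bar A$, $\bar E$, $\bar D$ be the averages of $A$, $E$, $DB$ on the segment from $\tilde u$ to $u$. Define
\begin{equation}\label{e:L}
Lw=\frac{\bar A-\xi\bar E}n\,w-B(u)w'-(\bar Dw)\tilde u' .
\end{equation}
Subtracting the two equations \eqref{e:cons}, we get
\begin{equation}\label{e:diff}
\big(nL(u-\tilde u)-H\big)'+\frac\ee n\bar E\,(u-\tilde u)=0,\qquad H=\Big(1-\frac{\tilde\ee}\ee\Big)nB(\tilde u)\tilde u' .
\end{equation}

Write $Lw=Pw-(Bw)'$ with $B=B(u)$. The viscous terms affect only the last $m$ rows of $P$, so $L$ is admissible with $\sigma=0$. We have $\dist_5(L,P_*)+\|B'\|_6\le C\delta_0$. On a fixed neighbourhood of $I_j$, $j\ge1$, we also have
\[
|P'|_3+|B'|_4\le C\big(\ee+|u'|_4+|\tilde u'|_4\big),
\]
and by \eqref{e:apr} the integral of the right side over that neighbourhood is $\Oh(\rho)$.

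Cut off the coefficients so that they are unchanged on $I_j$ and equal to $A_*-\lambda_jE_*$ and $B_*$ at distance more than $1$ from $I_j$. After the reflection $y\mapsto-y$, the adjoint equation $P^T\psi+B^T\psi'=0$ satisfies the hypotheses of Lemma \ref{l:center}, with $b_*^T$ in place of $b_*$ and $d=\Oh(\rho)$. Write the resulting solution as $\psi=v\omega_j$ and put $\theta_j=-v'/v$. On $I_j$ we then have $P^T\omega_j+B^T\omega_j'=\theta_jB^T\omega_j$. Equivalently,
\begin{equation}\label{e:adj}
\langle\omega_j,Lw\rangle=\theta_j\langle\omega_j,Bw\rangle-\langle\omega_j,Bw\rangle'\qquad\text{on }I_j,\text{ for every }w .
\end{equation}
Moreover,
\begin{equation}\label{e:om}
\sup_{I_j}\big(|\omega_j-r_j|+|\theta_j|\big)+\int_{I_j}|\omega_j'|\,dy\le C\rho .
\end{equation}
We define $\varphi_j>0$ on $I_j$ by $\varphi_j'=\theta_j\varphi_j$ and $\int_{I_j}\varphi_j\,dy=1$.

\subsection{The linear estimate}\label{ss:lin}

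\begin{pro}\label{p:lin}
Let $\rho$ be small, let $\ee$ and $\delta_0$ be small depending on $\rho$, and let $L$ be given by \eqref{e:L}. Assume that $w\in H^4_{loc}$ and
\begin{equation}\label{e:lin}
nLw=G+H,\qquad G'+\frac\ee n\bar Ew=R .
\end{equation}
Assume also that $|w|_2$ and $G$ decay exponentially, and that
\[
Z=\int_\R\big(|R|_2+\ee|H|_3\big)dy<\infty .
\]
Then
\begin{equation}\label{e:L1}
\int_\R|w|_2\,d\xi\le C_\rho Z+C\sqrt\ee\,\sum_{j=1}^N\Big(\int_{I_j}\frac{\langle\omega_j,H\rangle^2}{\varphi_j}\,dy\Big)^{1/2}.
\end{equation}
\end{pro}

\begin{proof}
Let $X$ be the left side of \eqref{e:L1}. We denote by $\mathcal E$ any quantity bounded by $C\rho X+C_\rho Z$. From \eqref{e:lin},
\begin{equation}\label{e:G}
\sup|G|+\int_\R|G'|_2\,dy\le C(X+Z),\qquad|G|\le Cn|w|_2+|H| .
\end{equation}

\begin{enumerate}
\item \emph{The leading part of $w$.}
For each $y$ define a constant vector $w^y$ by
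\[
w^y=(A_*-\xi E_*)^{-1}G(y)\ \text{ if }y\in I_0,\qquad w^y=\big(\ell_iw(y)\big)r_i\ \text{ if }y\in I_i,\ i\ge1 .
\]
We claim that
\begin{equation}\label{e:lead}
\int_\R|w-w^y|_2(y)\,d\xi\le\mathcal E .
\end{equation}

On $I_i$ we use \eqref{e:in} with $k=2$, together with
\[
|Lw|_3\le C\big(\sup|G|+|G'|_2+|H|_3\big).
\]
There $d\xi=\ee\,dy$, and the $\xi$-length of $I_i$ is $2\rho$. By \eqref{e:G}, the contribution of $I_i$ is at most
\[
C\rho X+C(\rho+\ee)(X+Z)+CZ+C\ee^{-1}e^{-\gamma\rho/\ee}X\le\mathcal E .
\]

If $y\in I_0$, then $P_*(y)w^y=G(y)/n(y)$ and $|w^y|\le C_\rho|G(y)|/n(y)$. For $|z-y|\le1/\ee$ it follows that
\begin{multline*}
|L(w-w^y)|_3(z)\le C\Big(|H|_3(z)+|G'|_2(z)+\Big|\int_y^z|G'|_2\Big|\Big)\\
+C_\rho(\delta_0+\ee)\big(1+|z-y|\big)\frac{|G(y)|}{n(y)} .
\end{multline*}
We apply \eqref{e:out} to $w-w^y$ and integrate in $d\xi\le\ee\,dy$. By \eqref{e:G}, $\int|G|/n\,d\xi\le C(X+Z)$. The contribution of $I_0$ is therefore at most $C_\rho(\delta_0+\ee)X+C_\rho Z$. This proves \eqref{e:lead}.

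Put $a_j(y)=\langle r_j,E_*w^y\rangle$ and $G_j=\langle r_j,G\rangle$. Then
\begin{equation}\label{e:aj}
a_j=\frac{G_j}{\lambda_j-\xi}\ \text{ on }I_0,\qquad a_j=\ell_jw\ \text{ on }I_j,\qquad a_j=0\ \text{ elsewhere}.
\end{equation}
From \eqref{e:lead}, \eqref{e:lin} and $\bar E=E_*+\Oh(\delta_0)$ we obtain
\begin{equation}\label{e:red}
X\le C\sum_j\int_\R|a_j|\,d\xi+\mathcal E,\qquad\int_\R\Big|G_j'+\frac\ee na_j\Big|\,dy\le\mathcal E .
\end{equation}

\item \emph{The $j$-th component outside $I_j$.}
By \eqref{e:aj}, $a_j\,\mathrm{sign}\,G_j$ equals $|a_j|$ to the left of $I_j$ and $-|a_j|$ to the right. We integrate $|G_j|'$ on the two half lines and use \eqref{e:red}. This gives
\begin{equation}\label{e:outside}
\sum_{\partial I_j}|G_j|+\int_{\R\setminus I_j}|a_j|\,d\xi\le\mathcal E .
\end{equation}

\item \emph{The scalar equation on $I_j$.}
We drop the index $j$ from $\omega$, $\theta$, $\varphi$, $\beta$ and put
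\[
\zeta=\langle\omega,Bw\rangle,\qquad J=\langle\omega,G\rangle,\qquad h=\langle\omega,H\rangle .
\]
By \eqref{e:ell} and \eqref{e:om}, $\zeta=\beta a_j+\Oh(\rho)|w|$. Also,
\[
J'=G_j'+\langle\omega-r_j,G'\rangle+\langle\omega',G\rangle .
\]
Using \eqref{e:adj}, \eqref{e:om}, \eqref{e:G}, \eqref{e:red} and \eqref{e:outside}, we get
\begin{equation}\label{e:scalar}
J=\theta\zeta-\zeta'-h,\qquad J'+\frac\ee\beta\zeta=e,\qquad\int_{I_j}|e|\,dy+\sum_{\partial I_j}|J|\le\mathcal E .
\end{equation}

\item \emph{The contribution of $h$.}
By the Lax--Milgram theorem there is $\eta$ such that $J_2=-\varphi\eta'-h$ satisfies
\[
J_2'+\frac\ee\beta\varphi\eta=0\ \text{ in }I_j,\qquad J_2=0\ \text{ on }\partial I_j .
\]
Testing with $\eta$ gives $\int\varphi(\eta')^2+(\ee/\beta)\int\varphi\eta^2=-\int h\eta'$. Hence $(\ee/\beta)\int\varphi\eta^2\le\int h^2/\varphi$. Put $\zeta_2=\varphi\eta$. Since $\int\varphi=1$,
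\begin{equation}\label{e:z2}
\ee\int_{I_j}|\zeta_2|\,dy\le\sqrt{\beta\ee}\,\Big(\int_{I_j}\frac{h^2}\varphi\,dy\Big)^{1/2}.
\end{equation}

\item \emph{Conclusion.}
The functions $\zeta_1=\zeta-\zeta_2$ and $J_1=J-J_2$ satisfy
\[
J_1=\theta\zeta_1-\zeta_1',\qquad J_1'+\frac\ee\beta\zeta_1=e .
\]
Let $y_1<y_2$ be the endpoints of a maximal interval on which $\zeta_1>0$. Then
\[
\frac\ee\beta\int_{y_1}^{y_2}\zeta_1=\int_{y_1}^{y_2}e+J_1(y_1)-J_1(y_2).
\]
If $y_1$ is interior to $I_j$, then $J_1(y_1)=-\zeta_1'(y_1)\le0$. In the same way $J_1(y_2)\ge0$ if $y_2$ is interior. The intervals on which $\zeta_1<0$ are treated symmetrically. Summing and using \eqref{e:scalar}, we find $\ee\int_{I_j}|\zeta_1|\,dy\le\mathcal E$.

Together with \eqref{e:z2}, this bounds $\int_{I_j}|a_j|\,d\xi$. We insert the bound and \eqref{e:outside} into \eqref{e:red}. For small $\rho$ the term $C\rho X$ is absorbed, and \eqref{e:L1} follows.\qedhere
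\end{enumerate}
\end{proof}

From now on $\rho$ is fixed.

\subsection{The dependence on the data}\label{ss:data}
Let $\tilde\ee=\ee$ and $\Delta=|u_--\tilde u_-|+|u_+-\tilde u_+|$. Choose a smooth function $w_0(\xi)$, equal to $u_\pm-\tilde u_\pm$ for $\pm\xi\ge1$, which is $\Oh(\Delta)$ together with its $\xi$-derivatives.

By \eqref{e:diff}, the function $w=u-\tilde u-w_0$ satisfies \eqref{e:lin} with $H=0$ and
\begin{align*}
R&=-(nLw_0)'-\frac\ee n\bar Ew_0\\
&=-(\bar A'-\xi\bar E')w_0-(\bar A-\xi\bar E)w_0'+\big(nBw_0'+n(\bar Dw_0)\tilde u'\big)' .
\end{align*}
Every term contains a derivative of $u$, $\tilde u$ or $w_0$. Hence \eqref{e:apr} gives $\int|R|_2\,dy\le C\Delta$. It also gives the decay of $w$ and $G$. Proposition \ref{p:lin} now yields the following result.

\begin{teo}\label{t:st}
Let Hypotheses \ref{h:sym}, \ref{h:ks} and \ref{h:hyp} hold, and let the system be conservative. There are $\delta_0,\ee_0,C>0$ such that any two small solutions of \eqref{e:ode} with the same $\ee\in(0,\ee_0]$ satisfy
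\[
\sum_\pm\int_{\pm\xi>0}\big|(u-u_\pm)-(\tilde u-\tilde u_\pm)\big|\,d\xi\le C\big(|u_--\tilde u_-|+|u_+-\tilde u_+|\big).
\]
In particular, for $\delta$ small, the solution $u^\ee$ of Theorem \ref{t:ex} is the only small solution with its end states.
\end{teo}

\begin{rem}
If $B$ is invertible, uniqueness holds among all classical solutions for which $\delta'=\sup|u-u_*|$ is small. Indeed, by \eqref{e:cons} the oscillation of $B(u)p$ on a $y$-interval of length $1$ is $\Oh(n\delta')$. The mean of $p=nu'$ is of the same order, so $u'=\Oh(\delta')$. The equation gives the same bound for the higher $y$-derivatives. Proposition \ref{p:tv} with $k=7$ then shows that $u$ is small.
\end{rem}

\subsection{The hyperbolic limit}\label{ss:lim}
We recall the admissibility condition of Liu \cite{Liu}. Given $u_L$ near $u_*$, let $S(\tau)$ be the $i$-th Hugoniot curve through $u_L$, parametrized by $\tau=\ell_i(S-u_L)$. Let $s(\tau)$ be the corresponding speed, so that
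\[
f(S(\tau))-f(u_L)=s(\tau)\big(g(S(\tau))-g(u_L)\big).
\]
The shock with left state $u_L$ and right state $S(\tau_R)$ is admissible if $s(\tau)\ge s(\tau_R)$ for every $\tau$ between $0$ and $\tau_R$.

We now fix $u_\pm$ and let $\ee$ vary.

\begin{enumerate}
\item \emph{The dependence on $\ee$.}
Take $u=u^\ee$ and $\tilde u=u^{\tilde\ee}$. We apply Proposition \ref{p:lin} to $w=u-\tilde u$, with $R=0$ and $H$ as in \eqref{e:diff}. By \eqref{e:apr},
\[
Z\le C|\ee-\tilde\ee|\,|u_+-u_-| .
\]

Keep $\ee$ fixed and let $\tilde\ee\to\ee$. The functions $\omega_j$, $\theta_j$, $\varphi_j$ depend on $\tilde\ee$. By \eqref{e:om} they remain bounded, and $\varphi_j$ remains bounded away from $0$. So \eqref{e:L1} first shows that $\tilde u\to u$ in $C^1_{loc}$. Consequently, uniformly on $I_j$,
\[
Lu'\to\big(A(u)-\xi E(u)\big)u'-\big(B(u)u'\big)'=0 .
\]
By \eqref{e:adj}, the derivative of $\langle\omega_j,B(u)u'\rangle/\varphi_j$ tends to $0$. Therefore
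\[
\langle\omega_j,B(\tilde u)\tilde u'\rangle=c_j\varphi_j+o(1),\qquad c_j=\int_{I_j}\langle\omega_j,B(u)u'\rangle\,dy,
\]
and $|c_j|\le C|u_+-u_-|$. Returning to \eqref{e:L1}, we obtain
\[
\limsup_{\tilde\ee\to\ee}\frac{\|u^\ee-u^{\tilde\ee}\|_{L^1(d\xi)}}{|\ee-\tilde\ee|}\le\frac{C|u_+-u_-|}{\sqrt\ee}.
\]

For fixed $\ee_1$, this bounds at every point the Dini derivatives of the continuous function $\ee\mapsto\|u^\ee-u^{\ee_1}\|_{L^1}$. Hence
\begin{equation}\label{e:cauchy}
\|u^{\ee_2}-u^{\ee_1}\|_{L^1}\le C|u_+-u_-|\,\big|\sqrt{\ee_2}-\sqrt{\ee_1}\big| .
\end{equation}

\item \emph{The limit is a weak solution.}
By \eqref{e:cauchy}, the whole family converges to a function $u^0$, with $\TV\{u^0\}\le C|u_+-u_-|$ and $u^0(\pm\infty)=u_\pm$. By \eqref{e:cons}, the functions
\[
\Phi^\ee=f(u^\ee)-\xi g(u^\ee)-\ee B(u^\ee)u^\ee_\xi
\]
are uniformly Lipschitz. They converge in $L^1_{loc}$, and so locally uniformly, to $\Phi^0=f(u^0)-\xi g(u^0)$. Thus $\Phi^0_\xi=-g(u^0)$, which means that $u^0(x/t)$ is a weak solution of \eqref{e:cl}.

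\item \emph{The profile inside a shock.}
Let $u^0$ jump from $u_L$ to $u_R$ at $\xi_0$. By the Rankine--Hugoniot conditions there is $i$ such that $u_R=S(\tau_R)$ and $\xi_0=s(\tau_R)=\lambda_i+\Oh(\delta)$. Changing the sign of $r_i$ if necessary, we assume $\tau_R>0$.

The variation of $u^\ee$ on $[\lambda_i-\rho,\lambda_i+\rho]$ does not tend to $0$, so \eqref{e:alt} fails for small $\ee$. Hence $\ell_iu^\ee$ is monotone on that interval. It is increasing because $\tau_R>0$.

Fix $\tau\in(0,\tau_R)$. There are $\xi_\ee\to\xi_0$ with $\ell_i(u^\ee(\xi_\ee)-u_L)=\tau$. Along a subsequence, $u^\ee(\xi_\ee+\ee y)$ converges in $C^6_{loc}$ to a function $U$ with $\|U-u_*\|_6\le C\delta$. This function satisfies
\begin{gather*}
B(U)U'=f(U)-\xi_0g(U)-\Phi^0(\xi_0),\qquad\Phi^0(\xi_0)=f(u_L)-\xi_0g(u_L),\\
\ell_i(U(0)-u_L)=\tau,\qquad\ell_iU'(0)\ge0 .
\end{gather*}

\item \emph{The admissibility condition.}
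Put $w=U-S(\tau)$, and let $\bar A$, $\bar E$ now be the averages on the segment from $S(\tau)$ to $U$. Then
\[
L_1w:=(\bar A-\xi_0\bar E)w-B(U)w'=K,
\]
where $K$ is the constant vector
\[
K=\big(\xi_0-s(\tau)\big)\big(g(S(\tau))-g(u_L)\big)=\big(\xi_0-s(\tau)\big)\,\tau\,\big(E_*r_i+\Oh(\delta)\big).
\]
The operator $L_1$ is admissible, $\dist_2(L_1,A_*-\lambda_iE_*)=\Oh(\delta)$, and $\ell_iw(0)=0$. Lemma \ref{l:main} gives $|w|_2(0)\le C|K|$.

Multiplying the equation at $y=0$ by $r_i$, we find $\langle r_i,K\rangle=-\beta_i\ell_iU'(0)+\Oh(\delta)|K|$. In other words,
\[
\big(s(\tau)-\xi_0\big)\,\tau\,\big(1+\Oh(\delta)\big)=\beta_i\,\ell_iU'(0)\ge0 .
\]
Thus $s(\tau)\ge s(\tau_R)$.
\end{enumerate}

These four steps prove the last theorem.

\begin{teo}\label{t:lim}
Let Hypotheses \ref{h:sym}, \ref{h:ks} and \ref{h:hyp} hold, and let the system be conservative. There are $\delta,\ee_0,C>0$ with the following property. If $|u_\pm-u_*|\le\delta$, there is a function $u^0$ such that
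\[
\|u^\ee-u^0\|_{L^1(\R)}\le C|u_+-u_-|\sqrt\ee\qquad\text{for }0<\ee\le\ee_0 .
\]
It satisfies $\TV\{u^0\}\le C|u_+-u_-|$, and $u^0(x/t)$ is a weak solution of the Riemann problem for \eqref{e:cl} with data $u_\pm$. Every jump of $u^0$ is admissible in the sense of Liu.
\end{teo}

\begin{rem}
For a strictly hyperbolic system of conservation laws, a Riemann problem has only one self-similar weak solution with small total variation and Liu admissible jumps \cite{Bia} (see also \cite{BreDeL}). Hence $u^0$ does not depend on $B$, and it is the solution constructed in \cite{BiaBre,Bia} by means of convex envelopes. The rate cannot be improved in general: for $N=1$, $E=B=1$, $A=0$, the error is exactly $|u_+-u_-|\sqrt{2\ee/\pi}$.
\end{rem}

\section{A lemma on operators with almost constant coefficients}\label{s:lemma}
Here we prove Lemma \ref{l:main}. All norms are taken on $\R$, and $\|\cdot\|$ is the $L^2$ norm. We put
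\[
\|p\|_{\mathcal X}=\|p_\I\|_{H^k}+\|p_\II\|_{H^{k+1}},\qquad\|F\|_{\mathcal Y}=\|F_\I\|_{H^{k+1}}+\|F_\II\|_{H^k}.
\]
The blocks of $P_0$ are written $P^0_{ij}$.

\begin{enumerate}
\item \emph{The energy estimate.}
We show that, if $d$ is small and $p\in H^{k+2}(\R)$, then
\begin{equation}\label{e:energy}
\|p\|_{\mathcal X}\le C\big(\|Lp\|_{\mathcal Y}+\|p\|\big).
\end{equation}
Let $q=p^{(k)}$ and $\mathcal F=\|Lp\|_{\mathcal Y}+\|p_\II\|_{H^k}+d\|p\|_{\mathcal X}$. Differentiate both blocks of $Lp$ $k$ times, and then the first block once more. By the Leibniz rule and the Sobolev inequality on unit intervals,
\begin{align}
\|P^0_{21}q_\I-b_*q_\II'\|+\|P^0_{11}q_\I-\sigma q_\I'\|&\le C\mathcal F,\label{e:k}\\
\|P_{11}q_\I'+P^0_{12}q_\II'-\sigma q_\I''\|&\le C\mathcal F .\label{e:k1}
\end{align}
Take the $L^2$ product of the function in \eqref{e:k1} with $q_\I$. The symmetry of $P_{11}$ gives
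\[
\int\langle P_{11}q_\I',q_\I\rangle=-\frac12\int\langle P_{11}'q_\I,q_\I\rangle=\Oh(d)\|q_\I\|^2 .
\]
The symmetry of $P_0$ and \eqref{e:k} give
\[
\int\langle P^0_{12}q_\II',q_\I\rangle=\int\langle q_\II',b_*q_\II'\rangle+\Oh(\mathcal F)\|p\|_{\mathcal X}.
\]
Hence $\sigma\|q_\I'\|^2+\|q_\II'\|^2\le C\mathcal F\|p\|_{\mathcal X}$.

By \eqref{e:P0}, $|a|\le C\big(|P^0_{11}a|+|P^0_{21}a|\big)$ for every $a\in\R^{N-m}$. Using \eqref{e:k} again, we get
\[
\|q_\I\|^2+\|q_\II'\|^2\le C\mathcal F\big(\|p\|_{\mathcal X}+\mathcal F\big).
\]
Therefore $\|p\|_{\mathcal X}\le C(\mathcal F+\|p\|)$. We interpolate $\|p_\II\|_{H^k}$ between $L^2$ and $H^{k+1}$ and take $d$ small. This proves \eqref{e:energy}.

\item \emph{The roots of the pencil.}
The argument is the one used in \cite{BiaSpi}. Suppose that $(P_0-i\kappa B_*)a=0$, with $\kappa\in\R\setminus\{0\}$ and $a\in\mathbb C^N$. Multiplying by $\bar a$ and taking the imaginary part, we get $\mathrm{Re}\,(\bar a^TB_*a)=0$. Thus $a_\II=0$, so $B_*a=P_0a=0$, and $a=0$ by \eqref{e:P0}.

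In particular the pencil $P_0-\mu B_*$ is regular. By the Weierstrass normal form \cite[Chapter XII]{Gan}, multiplication on both sides by constant invertible matrices reduces it to
\[
\mathrm{diag}\big(\Lambda-\mu I,\ I-\mu\mathcal N\big),\qquad\mathcal N\text{ nilpotent}.
\]
The matrix $\Lambda$ has no nonzero imaginary eigenvalue. If $r=0$, it is invertible. If $r\ne0$, then $0$ is an algebraically simple eigenvalue of $\Lambda$. Indeed, a Jordan chain would give $P_0a=B_*r$ for some $a$, and hence $\langle r,B_*r\rangle=0$.

We choose $\gamma>0$ such that the nonzero eigenvalues of $\Lambda$ satisfy $|\mathrm{Re}\,\mu|\ge2\gamma$, and we put $W(z)=1/\cosh(\gamma(z-y))$. The operator $WLW^{-1}$ is obtained from $L$ by adding $(W'/W)B$ to $P$. It is admissible and has distance $\Oh(d+\gamma)$ from $P_0$. We fix $\gamma$ so small that \eqref{e:energy} applies to it. For $p$ as in the lemma, this gives
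\begin{equation}\label{e:wenergy}
\|Wp\|_{\mathcal X}\le C\big(\|WLp\|_{\mathcal Y}+\|Wp\|\big).
\end{equation}

\item \emph{The equation with constant coefficients.}
Let $L_0p=P_0p-B_*p'$. Assume first that $p$ is smooth and that each of its derivatives grows at most like $e^{\gamma|z|/2}$. In the normal form, the components of $p$ are of three kinds.
\begin{itemize}
\item Those corresponding to $\mathcal N$ are linear combinations of derivatives of $L_0p$ of order less than $N$.
\item Those corresponding to the nonzero eigenvalues of $\Lambda$ are convolutions of $L_0p$ with a kernel bounded by $Ce^{-3\gamma|z|/2}$.
\item The one corresponding to the eigenvalue $0$, if present, is a constant plus the integral from $y$ to $z$ of a component of $L_0p$.
\end{itemize}
We have $W(z)\le Ce^{\gamma|z-t|}W(t)$ for all $t$, and $W(z)\le Ce^{-\gamma|z-t|}W(t)$ if $t$ lies between $y$ and $z$. By Young's inequality there is a constant $c$ such that
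\[
\|W(p-cr)\|_{H^1}\le C\|WL_0p\|_{H^{N+1}}.
\]
Applying $\ell$ at the point $y$ to estimate $c$, we get
\[
\|Wp\|\le C\big(|\ell p(y)|+\|WL_0p\|_{H^{N+1}}\big).
\]

Now let $p$ be as in the lemma, with $\ell p(y)=0$. We apply the last inequality to the mollification $p^\alpha$ of $p$ at scale $\alpha\in(0,1)$. Since
\[
\|W(p-p^\alpha)\|+|\ell p^\alpha(y)|\le C\alpha\|Wp\|_{H^2},
\]
and $L_0$ commutes with mollification, we obtain
\begin{equation}\label{e:low}
\|Wp\|\le C\alpha\|Wp\|_{H^2}+C_\alpha\|WL_0p\| .
\end{equation}

\item \emph{Conclusion.}
We have $\|WL_0p\|\le\|WLp\|+Cd\|Wp\|_{H^1}$. Insert \eqref{e:low} into \eqref{e:wenergy}, and choose first $\alpha$ and then $d_0$ small. This gives
\[
\|Wp\|_{\mathcal X}\le C\|WLp\|_{\mathcal Y}\qquad\text{whenever }\ell p(y)=0 .
\]
For a general $p$ we apply this to $p-vr$, where $v=\ell p(y)$. Since $Lr=(P-P_0)r-B'r$ and $(B'r)_\I=0$, we have $\|WLr\|_{\mathcal Y}\le Cd$. Finally, $\|WLp\|_{\mathcal Y}$ is bounded by a constant times the integral in \eqref{e:main}. The lemma is proved.\qed
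\end{enumerate}

\begin{thebibliography}{99}
\bibitem{Bia} S. Bianchini, On the Riemann problem for non-conservative hyperbolic systems, \emph{Arch. Ration. Mech. Anal.} 166 (2003), 1--26.

\bibitem{BiaBre} S. Bianchini and A. Bressan, Vanishing viscosity solutions of nonlinear hyperbolic systems, \emph{Ann. of Math.} 161 (2005), 223--342.

\bibitem{BiaSpi} S. Bianchini and L. V. Spinolo, The boundary Riemann solver coming from the real vanishing viscosity approximation, \emph{Arch. Ration. Mech. Anal.} 191 (2009), 1--96.

\bibitem{Bre} A. Bressan, One dimensional hyperbolic conservation laws: past and future, arXiv:2310.16707.

\bibitem{BreDeL} A. Bressan and C. De Lellis, A remark on the uniqueness of solutions to hyperbolic conservation laws, \emph{Arch. Ration. Mech. Anal.} 247 (2023).

\bibitem{ChrSpi} C. Christoforou and L. V. Spinolo, Boundary layers for self-similar viscous approximations of nonlinear hyperbolic systems, arXiv:1106.5603.

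\bibitem{Daf} C. M. Dafermos, Solution of the Riemann problem for a class of hyperbolic systems of conservation laws by the viscosity method, \emph{Arch. Ration. Mech. Anal.} 52 (1973), 1--9.

\bibitem{DafDiP} C. M. Dafermos and R. J. DiPerna, The Riemann problem for certain classes of hyperbolic systems of conservation laws, \emph{J. Differential Equations} 20 (1976), 90--114.

\bibitem{Gan} F. R. Gantmacher, \emph{The Theory of Matrices}, Vol. 2, Chelsea, New York, 1959.

\bibitem{JosLeF} K. T. Joseph and P. G. LeFloch, Singular limits for the Riemann problem. General diffusion, relaxation, and boundary conditions, arXiv:0812.2680.

\bibitem{Kal} A. S. Kalashnikov, Construction of generalized solutions of quasi-linear equations of first order without convexity conditions as limits of solutions of parabolic equations with a small parameter, \emph{Dokl. Akad. Nauk SSSR} 127 (1959), 27--30.

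\bibitem{Kaw} S. Kawashima, \emph{Systems of a hyperbolic-parabolic composite type, with applications to the equations of magnetohydrodynamics}, Thesis, Kyoto University, 1984.

\bibitem{KawShi} S. Kawashima and Y. Shizuta, On the normal form of the symmetric hyperbolic-parabolic systems associated with the conservation laws, \emph{Tohoku Math. J.} 40 (1988), 449--464.

\bibitem{Kim} Y. J. Kim, A self-similar viscosity approach for the Riemann problem in isentropic gas dynamics and the structure of the solutions, \emph{Quart. Appl. Math.} 59 (2001), 637--665.

\bibitem{LeFPas} P. G. LeFloch and I. Pascual-de-Zulueta, The Riemann problem for a Lorentz-invariant model of viscous relativistic fluids, arXiv:2611.38631.

\bibitem{LeFTza} P. G. LeFloch and A. E. Tzavaras, Representation of weak limits and definition of nonconservative products, \emph{SIAM J. Math. Anal.} 30 (1999), 1309--1342.

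\bibitem{Liu} T.-P. Liu, The Riemann problem for general systems of conservation laws, \emph{J. Differential Equations} 18 (1975), 218--234.

\bibitem{MetZum} G. M\'etivier and K. Zumbrun, Existence of semilinear relaxation shocks, \emph{J. Math. Pures Appl.} 92 (2009), 209--231.

\bibitem{Sch} S. Schecter, Undercompressive shock waves and the Dafermos regularization, \emph{Nonlinearity} 15 (2002), 1361--1377.

\bibitem{SchSzm} S. Schecter and P. Szmolyan, Composite waves in the Dafermos regularization, \emph{J. Dynam. Differential Equations} 16 (2004), 847--867.

\bibitem{Tup} V. A. Tupciev, The problem of decomposition of an arbitrary discontinuity for a system of quasi-linear equations without the convexity condition, \emph{Zh. Vychisl. Mat. i Mat. Fiz.} 6 (1966), 527--547.

\bibitem{Tza:el} A. E. Tzavaras, Elastic as limit of viscoelastic response, in a context of self-similar viscous limits, \emph{J. Differential Equations} 123 (1995), 305--341.

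\bibitem{Tza} A. E. Tzavaras, Wave interactions and variation estimates for self-similar zero-viscosity limits in systems of conservation laws, \emph{Arch. Ration. Mech. Anal.} 135 (1996), 1--60.
\end{thebibliography}
\end{document}
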